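\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{theoA}{Theorem}
\renewcommand{\thetheoA}{\Alph{theoA}}
\newtheorem{lemmA}[theoA]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Htt}{\mathrm{H}^{2|2}}
\newcommand{\tp}{^{\mathsf T}}

\title[Separating the Lloyd model from the $\Htt$-model]{Separating the Lloyd model from the $\Htt$-model via hierarchical screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

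\begin{document}

\begin{abstract}
This note disproves a conjecture of Sabot. It states that, on every finite vertex-transitive graph, the fractional moments of the local density of states of the Anderson model with Cauchy potential are reproduced by an $\Htt$-model whose conductances are the squared averaged Green function, times a factor bounded away from zero. For each $r>0$, we construct a Cayley graph of a finite extension of $\Z^3$ on which, at a suitable energy and at all weak enough disorders, the Anderson model is exponentially localized while the $\Htt$-model with factor $r$ is delocalized. The discrepancy comes from a hierarchical block. The vertex reinforced jump process crosses it freely, but its quantum transmission is controlled by a critical branching random walk and tends to zero.
\end{abstract}

\maketitle

\section{Introduction}
In 1969, Lloyd~\cite{Llo69} noticed that the Anderson model has an explicit averaged Green function when its potential is Cauchy distributed: averaging over the disorder just adds an imaginary part to the energy. The resulting formula is analytic in all parameters, so it shows no trace of a localization transition. We are concerned here with a recent proposal to recover the phase of the Lloyd model from this formula, by feeding it into the $\Htt$ supersymmetric hyperbolic sigma model.

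Localization for the Anderson model is well understood at large disorder and near the spectral edges, notably through the fractional moment method~\cite{AM93,ASFH01}; see~\cite{AW15} for an account. Delocalization is much harder. Absolutely continuous spectrum on $\Z^d$, $d\geq3$, was obtained only very recently, for weak uniform potentials~\cite{Ope26}.

The $\Htt$-model was designed by Zirnbauer~\cite{Zir91} as a simplified version of the field theories describing this transition. Both of its phases on $\Z^3$ were established in~\cite{DS10,DSZ10}. Sabot and Tarr\`es~\cite{ST15} identified it with the mixing measure of the Vertex Reinforced Jump Process, and this led to a representation by a random Schr\"odinger operator~\cite{STZ17,SZ19} and to a monotonicity theorem in the conductances~\cite{Pou24}. No such monotonicity is known for the Anderson model, and a rigorous comparison between the two would be very useful.

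Sabot~\cite{Sab26} found that the Lloyd model and the $\Htt$-model admit Brownian interpolations which obey almost the same equations. This singles out the conductances $W_{xy}=|\E G(x,y)|^2$ on the $\Htt$ side, where $G$ is the Green function of the Lloyd model. He proved that on $\Z^d$, $d\geq 3$, and for every $r>0$, the $\Htt$-model with conductances $rW$ has localized and delocalized regimes consistent with those expected for the Lloyd model. He then conjectured that on all finite vertex-transitive graphs the order parameters of the two models coincide for some $r$ between a universal constant $r_0>0$ and $1$. The bound $r>r_0$ would transfer delocalization from the $\Htt$-model to the Lloyd model. We show that no such constant exists.

\subsection{Main results}
Our results can be summarized in three points.
\begin{enumerate}
\item Failure of the conjectured comparison. For every $r_0>0$ there is a three-dimensional Cayley graph, with its ordinary unweighted Laplacian, on which the two models are in opposite phases for all $r\geq r_0$ (Theorem~\ref{th:main}). The Lloyd model has exponentially decaying fractional moments and pure point spectrum near the given energy, and the $\Htt$-model is delocalized. The conjecture therefore fails for every value of the fractional exponent (Corollary~\ref{co:main}).
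\item Screening by a hierarchical block. We exhibit a block with two modes $a$ and $b$ that have the same modulus at every site. Conductances built from squared moduli do not distinguish these modes. Yet the Green function between $a$ and $b$ tends to zero in probability as the block grows (Proposition~\ref{pr:screen}).
\item Localization in spite of a large classical conductance. We connect many blocks alternately through their $a$-modes and their $b$-modes, and realize the result as a flat band of a graph. Every route to infinity must pass from one mode to the other, and this localizes the Lloyd model (Proposition~\ref{pr:fm}), however large the conductance of the network $W$ is.
\end{enumerate}

Several ingredients have a history. The block is a hierarchical Anderson model; see~\cite{Bov90,vSW17} for this model and its renormalization, and~\cite{MG11} for the prediction that alternating couplings make it critical. Our treatment of the associated martingale adapts the spine argument for Biggins' theorem~\cite{Big77,Lyo97}. The localization proof is a variant of the finite-volume criteria of~\cite{ASFH01}. That groups of sites with identical couplings can be merged in the $\Htt$-model is due to Disertori, Merkl and Rolles~\cite{DMR22}.

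Our graph depends on $r_0$, and we do not disprove the restriction of the conjecture to the nearest-neighbor lattice $\Z^d$. We return to this in Section~\ref{se:left}.

\subsection{Structure of the paper}
Section~\ref{se:back} presents the two models, the published results that we use, and the conjecture. In Section~\ref{se:graph} we state the main theorem and construct the graph. Section~\ref{se:screen} studies a single block. The Lloyd model is treated in Section~\ref{se:loc} and the $\Htt$-model in Section~\ref{se:deloc}. Section~\ref{se:ext} discusses extensions and remaining questions.

\section{Backgrounds}\label{se:back}

\subsection{The Lloyd model}
A real random variable is \emph{Cauchy with parameter} $\zeta\in\mathbb C$ if it has the law of $\operatorname{Re}\zeta+|\operatorname{Im}\zeta|\gamma$, where $\gamma$ has the \emph{standard} density $1/(\pi(1+v^2))$. Real M\"obius maps preserve this family and act on the parameter. An average of independent copies of a Cauchy variable has the same law as each of them.

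Let $\Delta$ be the Laplacian of a graph and let $V$ be the multiplication by independent standard Cauchy variables. For an energy $E$ and a disorder $\lambda>0$, put
\[
B=\lambda^{-1}(-\Delta-E),\qquad H=B+V .
\]
For $\varepsilon>0$, the \emph{local density of states} at $x$ is
\begin{equation}\label{eq:rho}
\rho_\varepsilon(x)=-\operatorname{Im}(H+i\varepsilon)^{-1}(x,x)=\varepsilon\,\|(H+i\varepsilon)^{-1}\delta_x\|^2 .
\end{equation}
The following facts go back to~\cite{Llo69}. We include the proof because it matters that the constant in~\eqref{eq:apriori} does not depend on the size of the matrix.

\begin{lemmA}[Lloyd's formula]\label{le:lloyd}
Let $B$ be any finite real symmetric matrix and $\varphi$ a real vector. Then $\E(B+V+i\varepsilon)^{-1}=(B+i(1+\varepsilon))^{-1}$, and $\langle\varphi,(B+V)^{-1}\varphi\rangle$ is Cauchy with parameter $\langle\varphi,(B+i)^{-1}\varphi\rangle$. If $\varphi,\varphi'$ are real vectors supported in a set $U$ and $0<s<1$, then
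\begin{equation}\label{eq:apriori}
\E\big[\,|\langle\varphi,(B+V)^{-1}\varphi'\rangle|^s\,\big|\,V_{U^c}\big]\leq C_s\|\varphi\|^s\|\varphi'\|^s,
\end{equation}
where $C_s$ depends only on $s$.
\end{lemmA}
\begin{proof}
The matrix $(B+v+i\varepsilon)^{-1}$ is bounded and holomorphic in each $v_x$ on the closed upper half-plane, and its imaginary part is negative. The Poisson formula replaces each $V_x$ by $i$, which gives the first claim. The same argument applies to $\exp(-it\langle\varphi,(B+v+i\varepsilon)^{-1}\varphi\rangle)$ for $t>0$. Since $B+V$ is almost surely invertible, letting $\varepsilon\to0$ gives the second claim. By the Schur complement formula, the $U\times U$ block of $(B+V)^{-1}$ is $(B'+V_U)^{-1}$, with $B'$ real symmetric and determined by $V_{U^c}$. As $\|(B'+i)^{-1}\|\leq1$, the bound~\eqref{eq:apriori} follows by polarization.
\end{proof}

\begin{theoA}[Simon--Wolff criterion~\cite{SW86}]\label{th:SW}
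Consider an infinite graph of bounded degree and an interval $I$. Suppose that for every $E\in I$ and every vertex $x$, almost surely $\sup_{\varepsilon>0}\|(H+i\varepsilon)^{-1}\delta_x\|<\infty$. Then $-\Delta+\lambda V$ almost surely has pure point spectrum in $I$.
\end{theoA}

\subsection{The $\Htt$-model}
Consider a finite set with symmetric conductances $c_{xy}\geq0$. Add a root $o$ and put $c_{xo}=h>0$ for all $x$; we call $h$ the \emph{pinning}. We only need the horospherical marginal of the model. This is the probability measure
\[
e^{-\sum_{\{x,y\}}c_{xy}(\cosh(u_x-u_y)-1)}\Big(\sum_{\mathcal T}\prod_{\{x,y\}\in\mathcal T}c_{xy}e^{u_x+u_y}\Big)^{1/2}\prod_{x\neq o}\frac{e^{-u_x}du_x}{\sqrt{2\pi}},
\]
where $u_o=0$ and $\mathcal T$ runs over the spanning trees of the rooted graph. We write $\psi_x=e^{u_x}$ and $(c\psi)_x=\sum_{y\neq o}c_{xy}\psi_y$.

\begin{theoA}[Delocalization, {\cite[Theorem~2]{DSZ10}}]\label{th:DSZ}
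There is $\bar\beta<\infty$ with the following property. Consider the torus $(\Z/L\Z)^3$ with nearest-neighbor conductances $\beta\geq\bar\beta$ and pinning $h>0$. For all $L$ large enough, depending on $\beta$ and $h$, one has $\E\cosh u_x\leq5/2$.
\end{theoA}

\begin{theoA}[Monotonicity, {\cite[Theorem~6 of the arXiv version]{Pou24}}]\label{th:mono}
If $f$ is concave and $\mu_x\geq0$, then $\E f(\sum_x\mu_x\psi_x)$ is nondecreasing in the conductances and in the pinning.
\end{theoA}

\subsection{Vertex Reinforced Jump Process}
This process jumps from $x$ to $y$ at time $t$ with rate $c_{xy}\ell_y(t)$, where $\ell_y(t)$ is $1$ plus the time spent at $y$ so far.

\begin{theoA}[{\cite[Theorem~2]{ST15}}]\label{th:ST}
For the process started at $o$, the limits $\lim_{t\to\infty}\ell_x(t)/\ell_o(t)$ exist almost surely and have the joint law of $(\psi_x)$.
\end{theoA}

\subsection{Sums of stationary sequences}
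We will use the following consequence of Kesten's theorem~\cite{Kes75} that stationary sums tending to infinity grow at least linearly.
\begin{theoA}\label{th:kesten}
If $(X_j)$ is stationary, ergodic, integrable and centered, then almost surely $\limsup_j(X_0+\dots+X_j)>-\infty$.
\end{theoA}

\subsection{Sabot's conjecture}
The conductances attached to the Lloyd model are
\[
W^\varepsilon_{xy}=\big|(B+i(1+\varepsilon))^{-1}(x,y)\big|^2,\qquad W=W^0 .
\]
We quote the conjecture as it is formulated in the introduction of~\cite{Sab26}.

\begin{conj}[Sabot]
For $0<p\leq1/2$ there is $r_0(p)\in(0,1)$ with the following property. On every finite vertex-transitive graph, for every uniform pinning $\varepsilon>0$ and every $(E,\lambda)$, there is $r\in(r_0(p),1)$ such that $\E[\rho_\varepsilon(x)^p]$ equals the corresponding moment $\E[(c\psi)_x^p]$ of the pinned $\Htt$-model with conductances $c=rW$.
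\end{conj}

The Cauchy variables have scale $1/\sqrt2$ in~\cite{Sab26}, which multiplies $\lambda$, $\varepsilon$, $\rho$ and $W$ by fixed constants. Our result is insensitive to these constants, and also to the way in which $\varepsilon$ is transferred to the $\Htt$ side. Indeed, we allow an arbitrary positive pinning $h$, and either $W$ or $W^\varepsilon$. Including the root in the sum $(c\psi)_x$ could only improve our lower bound.

\section{A Cayley graph with a hierarchical flat band}\label{se:graph}

\begin{theo}[Opposite phases]\label{th:main}
For every $r_0>0$ there are a connected Cayley graph $\cG$ of a group containing $\Z^3$ with finite index, finite Cayley graphs $\cG_L$ converging locally to $\cG$, an energy $E$ and a number $\lambda_0>0$ such that the following holds for all $\lambda\in(0,\lambda_0)$.
\begin{enumerate}
\item[(a)] The Lloyd model is localized. There are $C,\kappa>0$ such that on every $\cG_L$,
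\[
\E|H^{-1}(x,y)|^{1/8}\leq Ce^{-\kappa\operatorname{dist}(x,y)} .
\]
For every $p\in(0,1)$ one has $\lim_{\varepsilon\downarrow0}\sup_L\E[\rho_\varepsilon(x)^p]=0$. On $\cG$, the operator $-\Delta+\lambda V$ almost surely has pure point spectrum in a neighborhood of $E$.
\item[(b)] The $\Htt$-model is delocalized. There is $c_*>0$ such that, for every $h_0>0$ and all large enough $L$, the model on $\cG_L$ with conductances $c=rW^\varepsilon$ and pinning $h$ satisfies
\[
\E[(c\psi)_x^p]\geq c_*\qquad\text{for all } r\geq r_0,\ h\geq h_0,\ \varepsilon\in[0,1],\ p\in(0,1).
\]
\end{enumerate}
\end{theo}

\begin{coro}\label{co:main}
Sabot's conjecture is false for every $p\in(0,1/2]$.
\end{coro}
\begin{proof}
Apply the theorem with $r_0=r_0(p)$. By (a), choose $\varepsilon$ such that $\E[\rho_\varepsilon(x)^p]<c_*$ for all $L$. Then take $L$ large. By (b), no $r\geq r_0$ gives equality.
\end{proof}

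The construction has two parameters: $m=4^k$, which will be chosen in terms of $r_0$, and an even integer $K\geq2$, which will be chosen in terms of $m$.

\subsection{Blocks}
A \emph{block} is a copy of $\{0,1\}^K$, and $n=2^K$ is its size. Let $\Pi_j$ be the orthogonal projection that averages over the first $j$ coordinates, with $\Pi_0=I$. Define
\[
D=I+2\sum_{j=1}^K(-1)^j\Pi_j,\qquad a(x)=n^{-1/2},\qquad b(x)=(-1)^{x_1}n^{-1/2}.
\]
The operator $D$ equals $(-1)^j$ on the range of $\Pi_j-\Pi_{j+1}$, and $1$ on constants. Hence $D^2=I$, and the orthonormal vectors $a,b$ satisfy $Da=a$ and $Db=b$.

\subsection{Cells and hubs}
Let $\cZ$ be $\Z^3$ or $(\Z/L\Z)^3$ with $L\geq10$ even, and write $|z-z'|$ for the sup-distance. Each point of $\cZ$ is a \emph{cell} containing $m$ blocks, labelled by $\mathcal M=(\Z/2\Z)^{2k}$. The set of sites is
\[
\cX=\cZ\times\mathcal M\times\{0,1\}^K .
\]
The cubes $2w+\{0,1\}^3$ are the \emph{even hubs}, and the cubes $2w+\{1,2\}^3$ are the \emph{odd hubs}. Each family partitions $\cZ$. Two nearest-neighbor cells have exactly one hub in common.

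Let $\one_j$ be the all-ones vector of length $j$. On the $8m$ blocks of a hub, consider the symmetric orthogonal matrix
\[
\Theta=\big(I-\tfrac14\one_8\one_8\tp\big)\otimes\big(I-\tfrac12\one_4\one_4\tp\big)^{\otimes k}.
\]
Its entries between different cells are $\pm1/(4\sqrt m)$. Let $\Theta^{\rm e}$ and $\Theta^{\rm o}$ be the operators on $\ell^2(\cZ\times\mathcal M)$ which act as $\Theta$ on each even hub and on each odd hub respectively. On $\ell^2(\cX)$, put
\[
S=I\otimes(D-aa\tp-bb\tp)+\Theta^{\rm e}\otimes aa\tp+\Theta^{\rm o}\otimes bb\tp .
\]
Then $S$ is real symmetric, $S^2=I$, and
\begin{equation}\label{eq:flat}
|S(x,y)|=\frac1{4n\sqrt m}\qquad\text{if $x,y$ lie in nearest-neighbor cells.}
\end{equation}
The kernel $S$ is invariant under the translations of $\mathcal M\times(\Z/2\Z)^K$, and under the reflections $z_i\mapsto1-z_i$ and $z_i\mapsto-1-z_i$ of each coordinate of $\cZ$. These maps generate a group acting simply transitively on $\cX$. In particular the diagonal of $S$ is a constant $S_0\in[-1,1]$.

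\subsection{The graph}
The entries of $S$ are dyadic and take finitely many values, which do not depend on $L$. Fix a positive integer $N$ such that all entries of $NS$ are even integers, and put
\[
d_0=\sum_{y\neq x}N|S(x,y)|,\qquad q=d_0+2N+1 .
\]
The vertex set of the graph is $\cX\times\{\pm1\}\times\Z/q\Z$. There are two kinds of edges:
\begin{enumerate}
\item $(x,\sigma,j)\sim(x,-\sigma,j')$ for all $j,j'$;
\item $(x,\sigma,j)\sim(y,\sigma\operatorname{sgn}S(x,y),j+l)$ for $y\neq x$ and $1\leq|l|\leq N|S(x,y)|/2$.
\end{enumerate}
This graph is $\cG$ if $\cZ=\Z^3$, and $\cG_L$ if $\cZ$ is the torus. It is connected and has degree $q+d_0$. Adding the sign flip and the translations of $j$ to the group above shows that it is a Cayley graph. Each cell now contains $\nu=2qmn$ vertices. Let $A$ be the adjacency operator, and define an isometry $J$ from $\ell^2(\cX)$ by
\[
(J\varphi)(x,\sigma,j)=\sigma\varphi(x)/\sqrt{2q}.
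\]

\begin{lemm}[Flat band]\label{le:flat}
The number $\mu=-q+N(1-S_0)$ is an eigenvalue of $A$ at distance at least $1$ from the rest of the spectrum. Its eigenprojection is $P=\frac12J(I+S)J\tp$.
\end{lemm}
\begin{proof}
By construction $AJ=J(-q+N(S-S_0))$. On the range of $J$ the eigenvalues are thus $\mu$ and $\mu-2N$, and they correspond to $S=1$ and $S=-1$. The orthogonal complement of this range is invariant under $A$. The adjacency operator of the edges of the first kind has eigenvalues $q,0,-q$, and $-q$ occurs only on the range of $J$. The edges of the second kind form a $d_0$-regular graph. So $A\geq-d_0$ on the complement, while $\mu\leq-d_0-1$.
\end{proof}

We choose $E=q+d_0-\mu$, so that $-\Delta-E=\mu-A$.

\section{Screening in a hierarchical block}\label{se:screen}
In this section $V$ is a standard Cauchy potential on one block, and $M$ is the $2\times2$ matrix of $(D+V)^{-1}$ in the vectors $a,b$.

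\begin{prop}[Screening]\label{pr:screen}
For every even $K$, both $M_{aa}$ and $M_{bb}$ are Cauchy with parameter $1/(1+i)$. As $K\to\infty$, the entry $M_{ab}$ tends to $0$ in probability.
\end{prop}

The first claim is Lemma~\ref{le:lloyd}, since $Da=a$ and $Db=b$. For the second, we bound the vector $f=(D+V)^{-1}a$ by a branching martingale and show that this martingale dies out.

\subsection{The recursion}
A \emph{cluster} of level $j$ is obtained by fixing the last $K-j$ coordinates. The clusters form a binary tree, whose leaves are the sites and whose root $\varnothing$ is the whole block. For a cluster $v$ of level $j$, let $a_v$ be its normalized indicator and let $H_v$ be the restriction to $v$ of $V+I+2\sum_{l=1}^j(-1)^l\Pi_l$. Define $f_v$ and $\xi_v$ by
\[
f_v=H_v^{-1}a_v,\qquad\langle a_v,f_v\rangle=\tfrac12\big((-1)^j+\xi_v\big).
\]
At a leaf, $\xi_x=(1-V_x)/(1+V_x)$ is standard Cauchy. If $v$ has children $v',v''$, then $H_v=H_{v'}\oplus H_{v''}+2(-1)^ja_va_v\tp$. With $\bar\xi=(\xi_{v'}+\xi_{v''})/2$, we have
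\[
1+2(-1)^j\langle a_v,(H_{v'}\oplus H_{v''})^{-1}a_v\rangle=(-1)^j\bar\xi .
\]
The rank-one perturbation formula therefore gives
\[
f_v=\frac{(-1)^j}{\sqrt2\,\bar\xi}\,f_{v'}\oplus f_{v''},\qquad\xi_v=-\frac2{\xi_{v'}+\xi_{v''}} .
\]
In particular, the variables $\xi_v$ of any given level are independent and standard Cauchy, and
\[
f(x)^2=\frac{(1+\xi_x)^2}4\prod_{v\supsetneq\{x\}}\frac{\xi_v^2}2 .
\]
Put
\[
w_v=\frac{1+\xi_v^2}{1+\xi_\varnothing^2}\prod_{v'\supsetneq v}\frac{\xi_{v'}^2}4,\qquad Z_j=\sum_{v\text{ at depth }j}w_v,
\]
where depth is measured from the root. Since $(1+\xi)^2\leq2(1+\xi^2)$, we obtain
\begin{equation}\label{eq:fZ}
n^{-1}\|f\|^2\leq\tfrac12(1+\xi_\varnothing^2)\,Z_K .
\end{equation}

\subsection{A critical martingale}
\begin{lemm}\label{le:Z}
$Z_K$ tends to $0$ in probability as $K\to\infty$.
\end{lemm}
\begin{proof}
Read the tree from the root. Given the values at depths at most $j$, the pairs of children of the clusters $v$ at depth $j$ are independent. Each pair is distributed as two independent standard Cauchy variables conditioned to have sum $t=-2/\xi_v$. This description does not involve $K$, so we may use it to generate a single infinite tree.

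The value $y$ of a child has conditional density
\[
\frac{4+t^2}{2\pi(1+y^2)(1+(t-y)^2)},
\]
and the ratio of its weight to $w_v$ is $(1+y^2)/(4+t^2)$. Hence, for bounded $F$,
\[
\E\Big[\sum_{v'\text{ child of }v}\frac{w_{v'}}{w_v}F(\xi_{v'})\,\Big|\,\xi_v\Big]=\E F(t+\gamma)\big|_{t=-2/\xi_v},
\]
with $\gamma$ standard Cauchy. It follows that $(Z_j)$ is a martingale of mean one. By iteration,
\begin{equation}\label{eq:spine}
\E\sum_{v\text{ at depth }j}w_v\,F(\xi_\varnothing,\dots,\xi_v)=\E F(\eta_0,\dots,\eta_j),
\end{equation}
where the arguments on the left follow the ancestral line of $v$. On the right, $\eta_{j+1}=-2/\eta_j+\gamma_j$, and $\eta_0,\gamma_0,\gamma_1,\dots$ are independent standard Cauchy variables. The weight along this chain is
\[
\widetilde w_j=\frac{1+\eta_j^2}{1+\eta_0^2}\,\pi_j,\qquad\pi_j=\prod_{l<j}\frac{\eta_l^2}4 .
\]

We claim that $\sup_j\widetilde w_j=\infty$ almost surely. The Cauchy law with parameter $2i$ is invariant for the chain and equivalent to the standard one, so we may assume that $\eta_0$ has this law. The chain is then stationary, and it is ergodic because its transition density is positive. Moreover $\log(\eta_0^2/4)$ is integrable and symmetric. By Theorem~\ref{th:kesten}, $\limsup_j\pi_j>0$ almost surely. Now $\pi_j$ is determined by $\eta_0,\dots,\eta_{j-1}$, and for every $R$,
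\[
\PP(|\eta_j|>R\mid\eta_0,\dots,\eta_{j-1})\geq\PP(|\gamma|>R)>0 .
\]
By the conditional Borel--Cantelli lemma, if $\pi_j>\theta$ infinitely often, then almost surely $\pi_j>\theta$ and $|\eta_j|>R$ hold together infinitely often. Taking $\theta$ rational and $R$ an arbitrary integer proves the claim.

Fix $R$, and let $Z_j^R$ be the part of $Z_j$ that comes from clusters whose whole ancestral line has weights at most $R$. By~\eqref{eq:spine} and the claim,
\[
\E Z_j^R=\PP\big(\max_{l\leq j}\widetilde w_l\leq R\big)\longrightarrow0 .
\]
If $Z_j\neq Z_j^R$, then some weight exceeds $R$, so that $\sup_lZ_l>R$. By Doob's inequality this has probability at most $1/R$. Letting $j\to\infty$ and then $R\to\infty$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:screen}]
We have
\[
M_{ab}=\langle b,f\rangle=n^{-1/2}\sum_{x'\in\{0,1\}^{K-1}}\big(f(0,x')-f(1,x')\big).
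\]
Exchanging the sites $(0,x')$ and $(1,x')$ preserves $D$, $a$ and the law of $V$. The law of $f$ is thus invariant under each of these exchanges, and inserting independent uniform signs in the sum does not change the law of $M_{ab}$. Given $f$, the signed sum has second moment at most $2\|f\|^2/n$. This tends to $0$ in probability by~\eqref{eq:fZ} and Lemma~\ref{le:Z}.
\end{proof}

\section{Localization for the Lloyd model}\label{se:loc}
We work on $\cG_L$ and fix $s=1/4$. The plan is to prove localization for $\widehat S+V$, where $\widehat S=2P-I$, in a form that survives small perturbations. A M\"obius transformation then turns the Lloyd model at weak disorder into such a perturbation.

Let $\iota(\varphi,\varphi')=J(\varphi\otimes a+\varphi'\otimes b)$ for $\varphi,\varphi'\in\ell^2(\cZ\times\mathcal M)$. This is an isometry, and we denote by $\iota_z$ its restriction to the $2m$ coordinates of the cell $z$. By the definition of $S$,
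\begin{equation}\label{eq:Shat}
\widehat S=\widehat D+\iota T\iota\tp,\qquad\widehat D=J\big(I\otimes(I+D)\big)J\tp-I,\qquad T=(\Theta^{\rm e}-I)\oplus(\Theta^{\rm o}-I).
\end{equation}
The operator $\widehat D$ does not couple different blocks. For $z\neq z'$, the $2m\times2m$ submatrix $T_{zz'}$ has norm at most $1$, and it vanishes unless $|z-z'|=1$. For a set $Q$ of cells, let $1_Q$ be the projection onto its vertices. Let $G^0_Q$ be the inverse of the restriction of $\widehat S+V$ to $Q$, extended by zero.

\subsection{Transmission between hubs}
\begin{lemm}\label{le:theta}
Let $\theta_K$ be the supremum of $\E\|\iota_v\tp G^0_Q\iota_z\|^{2s}$ over $L$, over cells $z,v$ with $|z-v|=2$, and over sets $Q\ni z,v$ of cells within distance $2$ of $z$. For fixed $m$, one has $\theta_K\to0$ as $K\to\infty$.
\end{lemm}
\begin{proof}
We use twice the identity
\[
Y\tp(X+YX'Y\tp)^{-1}Y=\big((Y\tp X^{-1}Y)^{-1}+X'\big)^{-1};
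\]
all the inverses below exist almost surely. The matrix $J\tp(V-I)^{-1}J$ is diagonal, and its entries are averages of $2q$ copies of $1/(V_x-1)$. It therefore equals $(\widehat V-I)^{-1}$, where $\widehat V$ is a standard Cauchy potential on $\cX$. Hence $J\tp(\widehat D+V)^{-1}J=(I\otimes D+\widehat V)^{-1}$. By~\eqref{eq:Shat}, the compression of $G_Q^0$ by $\iota$ is then
\[
\Gamma=(\mathbf M^{-1}+T_Q)^{-1}.
\]
Here $T_Q$ is the restriction of $T$ to $Q$, and $\mathbf M$ is a direct sum of $m|Q|$ independent copies of the matrix $M$ of Section~\ref{se:screen}.

Let $\mathbf M^\circ$ be the diagonal part of $\mathbf M$, and put $\Gamma^\circ=((\mathbf M^\circ)^{-1}+T_Q)^{-1}$. This matrix splits into an $a$-part and a $b$-part, and each part is a direct sum over hubs. In particular $\Gamma^\circ_{vz}=0$. By Proposition~\ref{pr:screen}, the law of each of the two parts does not depend on $K$. So the norms of $\Gamma^\circ$ and of $(\mathbf M^\circ)^{-1}$ are tight. Since $\mathbf M-\mathbf M^\circ\to0$ in probability, so does $\Gamma-\Gamma^\circ$, and therefore so does $\Gamma_{vz}$.

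By~\eqref{eq:apriori}, $\E\|\Gamma_{vz}\|^{3/4}$ is bounded in terms of $m$ alone. The convergence thus holds for the moment of order $2s=1/2$. Up to even translations there are finitely many choices of $(z,v,Q)$, and $L$ plays no role.
\end{proof}

\subsection{A stable fractional moment bound}
For an operator $R$ we write $R_{zz'}=1_zR1_{z'}$. The distance between vertices, or between a vertex and a cell, refers in this subsection to the distance between their cells.

\begin{prop}\label{pr:fm}
Given $m$, let $K$ be a large enough even integer. There are $\tau\in(0,1)$ and $C<\infty$ such that the following holds for all $L$ and all $\alpha\in(0,1]$. If $R$ is a deterministic real symmetric operator with
\begin{equation}\label{eq:R}
\sup_z\sum_{z'}e^{\alpha|z-z'|}\|R_{zz'}\|^s\leq\tau,
\end{equation}
then $\sum_ye^{\alpha|x-y|}\,\E|(\widehat S+R+V)^{-1}(x,y)|^s\leq C$ for all $x$.
\end{prop}
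\begin{proof}
In this proof $C$ denotes absolute constants, $C_m$ constants depending only on $m$, and $C_{m,K}$ constants depending only on $m$ and $K$. For a set $\Lambda$ of cells, let $G_\Lambda$ be the inverse of the restriction of $\widehat S+R+V$ to $\Lambda$, extended by zero. Define
\[
\Psi_\Lambda(z,y)=\|\iota_z\tp G_\Lambda\delta_y\|^s+\sqrt\tau\,\|1_zG_\Lambda\delta_y\|^s,\qquad
\chi=\max_{\Lambda,z}\sum_ye^{\alpha|z-y|}\,\E\Psi_\Lambda(z,y).
\]
The graph is finite, so $\chi<\infty$ by~\eqref{eq:apriori}. It is enough to bound $\chi$ uniformly in $L$, $\alpha$ and $R$.

\medskip
$\bullet$ We start with a decoupling inequality. Let $U\subset\Lambda$ be a set of cells, $\varphi$ a real unit vector supported in $U$, and $Y\geq0$ a function of the potential in $U$. We claim that for every cell $z$,
\begin{equation}\label{eq:dec}
\sum_ye^{\alpha|z-y|}\,\E\big[Y|\langle\varphi,G_\Lambda\delta_y\rangle|^s\big]\leq C\,\E[Y^2]^{1/2}(\nu+\chi)\sum_{v\in U}e^{\alpha|z-v|}.
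\end{equation}
For each of the $\nu|U|$ vertices $y$ in $U$, the expectation is at most $C\E[Y^2]^{1/2}$, by the Cauchy--Schwarz inequality and~\eqref{eq:apriori}. For $y$ outside $U$, the resolvent identity gives
\[
\langle\varphi,G_\Lambda\delta_y\rangle=-\langle\varphi,G_\Lambda g_y\rangle,\qquad g_y=1_U(\widehat S+R)G_{\Lambda\setminus U}\delta_y .
\]
The vector $g_y$ is supported in $U$ and does not depend on the potential in $U$. Applying the same two inequalities conditionally on the potential outside $U$, we bound the expectation by $C\E[Y^2]^{1/2}\E\|g_y\|^s$. By~\eqref{eq:Shat},
\[
\|g_y\|^s\leq\sum_{v\in U}\sum_{v'\notin U}\big(\mathbf 1_{\{|v-v'|=1\}}+\tau^{-1/2}\|R_{vv'}\|^s\big)\Psi_{\Lambda\setminus U}(v',y).
\]
We now use $|z-y|\leq|z-v|+|v-v'|+|v'-y|$. Summing first over $y$, and then over $v'$ with the help of~\eqref{eq:R}, gives~\eqref{eq:dec}.

\medskip
$\bullet$ Next we expand around a cell $z\in\Lambda$. Let $Q$ be the set of cells of $\Lambda$ within distance $2$ of $z$, and put $\Phi=G_Q^0\iota_z$. Then
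\[
1_\Lambda(\widehat S+R+V)\Phi=\iota_z+\sum_{v\in Q,\ v'\in\Lambda\setminus Q}\iota_{v'}T_{v'v}\iota_v\tp\Phi+1_\Lambda R\Phi .
\]
Only pairs with $|z-v|=2$ and $|v-v'|=1$ contribute to the sum. Multiplying by $G_\Lambda$ and transposing, we find
\begin{align*}
\|\iota_z\tp G_\Lambda\delta_y\|^s\leq\|\Phi\tp\delta_y\|^s
&+\sum_{\substack{v\in Q,\ v'\in\Lambda\setminus Q\\|v-v'|=1}}\|\iota_v\tp\Phi\|^s\,\|\iota_{v'}\tp G_\Lambda\delta_y\|^s\\
&+\sum_{v\in Q,\ v'\in\Lambda}\|R_{vv'}\|^s\,\|1_v\Phi\|^s\,\|1_{v'}G_\Lambda\delta_y\|^s .
\end{align*}
Multiply by $e^{\alpha|z-y|}$, take expectations and sum over $y$. The first term contributes at most $C_{m,K}$, by~\eqref{eq:apriori}.

For the second term, apply~\eqref{eq:dec} with $U=Q\cup\{v'\}$ and $Y=\|\iota_v\tp\Phi\|^s$, letting $\varphi$ run over the $2m$ columns of $\iota_{v'}$. The number of pairs $(v,v')$ is bounded by an absolute constant, so the contribution is at most $C_m\theta_K^{1/2}(\nu+\chi)$.

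For the third term, apply~\eqref{eq:dec} with the same $U$ and $Y=\|1_v\Phi\|^s$, letting $\varphi$ run over the $\nu$ basis vectors of the cell $v'$. Here $\E[Y^2]\leq C_{m,K}$ by~\eqref{eq:apriori}, and the last sum in~\eqref{eq:dec} is at most $Ce^{\alpha|v-v'|}$. By~\eqref{eq:R}, the contribution is at most $C_{m,K}\tau(\nu+\chi)$.

\medskip
$\bullet$ Finally, \eqref{eq:dec} with $U=\{z\}$ and $Y=1$ bounds the contribution of $\sqrt\tau\|1_zG_\Lambda\delta_y\|^s$ by $C_{m,K}\sqrt\tau(\nu+\chi)$. Altogether,
\[
\chi\leq C_{m,K}+\big(C_m\theta_K^{1/2}+C_{m,K}\sqrt\tau\big)(\nu+\chi).
\]
By Lemma~\ref{le:theta} we can choose $K$ such that $C_m\theta_K^{1/2}\leq1/4$. We then choose $\tau$ such that $C_{m,K}\sqrt\tau\leq1/4$. This gives $\chi\leq2C_{m,K}+\nu$.
\end{proof}

\subsection{Back to the graph Laplacian}
\begin{proof}[Proof of Theorem~\ref{th:main}(a)]
Let $K$ be given by Proposition~\ref{pr:fm}; the value of $m$ will be fixed in Section~\ref{se:deloc}. Consider the energy $E+\lambda t$, with $|t|\leq1/2$ and $\lambda\leq1/4$, so that $B=\lambda^{-1}(\mu-A)-t$. By Lemma~\ref{le:flat}, $I+B$ is invertible, and
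\[
R:=2(I+B)^{-1}-2P=\frac{2t}{1-t}P+2\lambda\big(\mu-A+P+\lambda(1-t)\big)^{-1}(I-P).
\]
The operator $\mu-A+P+\lambda(1-t)$ only couples cells at distance at most $1$. Its norm is bounded independently of $L$, and its spectrum avoids $(-1/2,1/2)$. By the Combes--Thomas estimate~\cite[Chapter~10]{AW15}, the kernel of its inverse decays exponentially, uniformly in $L$, $\lambda$ and $t$. Hence there is $\alpha\in(0,1]$ for which the left-hand side of~\eqref{eq:R} is at most a constant times $|t|^s+\lambda^s$. So~\eqref{eq:R} holds for $|t|<t_0$ and $\lambda<\lambda_0$, with $t_0,\lambda_0>0$ independent of $L$.

The potential $V'=I-2(I-V)^{-1}$ is again standard Cauchy, and
\[
\widehat S+R+V'=2(I+B)^{-1}-2(I-V)^{-1}=-2(I-V)^{-1}H(I+B)^{-1}.
\]
With $G'=(\widehat S+R+V')^{-1}$, this reads
\[
H^{-1}(x,y)=-\frac{\big((2P+R)G'\big)(x,y)}{1-V_y}.
\]
By Proposition~\ref{pr:fm} and~\eqref{eq:R}, the moment of order $1/4$ of the numerator is at most $Ce^{-\alpha|z-z'|}$, where $z,z'$ are the cells of $x,y$. Since $\E|1-V_y|^{-1/4}<\infty$, the Cauchy--Schwarz inequality gives the exponential decay of $\E|H^{-1}(x,y)|^{1/8}$. Summing this bound, we get
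\begin{equation}\label{eq:l2}
\E\|(H+i\varepsilon)^{-1}\delta_x\|^{1/8}\leq\E\|H^{-1}\delta_x\|^{1/8}\leq C,
\end{equation}
uniformly in $L$, $\varepsilon>0$ and $|t|<t_0$.

By~\eqref{eq:rho}, it follows that $\E[\rho_\varepsilon(x)^{1/16}]\leq C\varepsilon^{1/16}$. Also $\E\rho_\varepsilon(x)\leq1$ by Lemma~\ref{le:lloyd}. H\"older's inequality now shows that $\E[\rho_\varepsilon(x)^p]\to0$ uniformly in $L$, for each $p\in(0,1)$.

Identify $\cG_L$ with a centered box of $\cG$, carrying the same potential. The operators converge on finitely supported vectors, which form a core, and hence in the strong resolvent sense. By Fatou's lemma, the bound on the first expectation in~\eqref{eq:l2} also holds on $\cG$. Monotone convergence as $\varepsilon\downarrow0$ and Theorem~\ref{th:SW} give pure point spectrum in $(E-\lambda t_0,E+\lambda t_0)$.
\end{proof}

\section{Delocalization for the $\Htt$-model}\label{se:deloc}
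The blocks play no role on this side, because the Vertex Reinforced Jump Process can be projected onto the cells. The next lemma is an instance of the reduction in~\cite{DMR22}; we give a short proof using the process.

\begin{lemm}[Merging the cells]\label{le:merge}
On the vertex set of $\cG_L$, put the conductance $\beta/\nu^2$ between any two vertices in nearest-neighbor cells, no other conductance, and the pinning $h$. Then the cell averages $\bar\psi_z=\nu^{-1}\sum_{x\in z}\psi_x$ have the law of the field $\psi$ on $(\Z/L\Z)^3$ with conductances $\beta$ and pinning $\nu h$.
\end{lemm}
\begin{proof}
Run the process from $o$ and put $\bar\ell_z=\nu^{-1}\sum_{x\in z}\ell_x$. From any vertex of a cell $z$, the process jumps to a neighboring cell $z'$ at rate $\beta\bar\ell_{z'}/\nu$, and to $o$ at rate $h\ell_o$. From $o$ it jumps to $z$ at rate $\nu h\bar\ell_z$. Speed up the process by the factor $\nu$ while it is away from $o$. Then $\bar\ell_z$ starts at $1$ and increases at unit speed while the process is in $z$. The three rates become $\beta\bar\ell_{z'}$, $\nu h\ell_o$ and $\nu h\bar\ell_z$. The projected process is therefore the Vertex Reinforced Jump Process on the torus with the stated parameters. It remains to apply Theorem~\ref{th:ST} to both processes.
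\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(b)]
Choose $m=4^k$ such that $\beta:=r_0m/1024\geq\bar\beta$. This is the only condition on $m$. At the energy $E$, Lemma~\ref{le:flat} gives
\[
\Big\|(B+i(1+\varepsilon))^{-1}-\frac P{i(1+\varepsilon)}\Big\|\leq\lambda .
\]
For $x,y$ in nearest-neighbor cells, \eqref{eq:flat} gives $|P(x,y)|=\sqrt m/(8\nu)$. Decrease $\lambda_0$ so that $\lambda_0\leq\sqrt m/(32\nu)$. Then for all such $x,y$ and all $\varepsilon\in[0,1]$,
\begin{equation}\label{eq:Wlow}
W^\varepsilon_{xy}\geq\frac m{1024\,\nu^2}.
\end{equation}
Thus $c=rW^\varepsilon$ dominates the conductances of Lemma~\ref{le:merge} whenever $r\geq r_0$. Moreover $(c\psi)_x\geq\beta\bar\psi_z/\nu$ for any nearest neighbor $z$ of the cell of $x$.

By Theorem~\ref{th:mono} and Lemma~\ref{le:merge}, $\E[\bar\psi_z^{\,p}]$ is at least the moment $\E[\psi_z^p]$ of the model on the torus with conductances $\beta$ and pinning $\nu h_0$. For $L$ large, Theorem~\ref{th:DSZ} gives $\E[\psi_z^{-1}]\leq5$ in that model, and hence $\E[\psi_z^p]\geq5^{-p}$ by Jensen's inequality. The claim follows with $c_*=\min\{1,\beta/(5\nu)\}$.
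\end{proof}

\section{Extensions and remaining questions}\label{se:ext}

\subsection{Higher dimensions}
Theorem~\ref{th:main} holds with $\Z^d$ in place of $\Z^3$ for every $d\geq3$. The hubs become cubes with $2^d$ cells, and the first factor of $\Theta$ becomes $I-2^{1-d}\one_{2^d}\one_{2^d}\tp$. In Sections~\ref{se:graph} and~\ref{se:loc}, and in~\eqref{eq:Wlow}, only the constants change. In Section~\ref{se:deloc}, Theorem~\ref{th:mono} lets us keep only the edges in three coordinate directions. The resulting three-dimensional tori meet only at the root, so they carry independent fields, to which Theorem~\ref{th:DSZ} applies.

\subsection{The classical network}
By~\eqref{eq:Wlow}, the total $W$-conductance between two neighboring cells is at least $m/1024$, and it is spread over all pairs of vertices. Since $m$ is arbitrary, the obstruction is not specific to the $\Htt$-model. Any criterion for delocalization on vertex-transitive graphs that is satisfied by all networks dominating the one in Lemma~\ref{le:merge}, for some fixed large $\beta$ and every cell size, fails on our examples.

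\subsection{What remains of the conjecture}\label{se:left}
We have refuted the lower bound $r>r_0(p)$, which is the half of the conjecture that implies delocalization. Our examples say nothing about the upper bound $r<1$. Their degree grows as $r_0\to0$, so they also leave open a version for the tori of the nearest-neighbor lattice $\Z^d$, with $r_0$ depending on $d$. That version would be enough for the application to $\Z^d$ proposed in~\cite{Sab26}. Theorem~\ref{th:main} shows that a proof of it would have to use more about the lattice than its transitivity and its large-scale geometry, or produce a constant that deteriorates with the local structure of the graph.

\end{document}
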